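\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}
\title{Sharp detection of genuine multipartite entanglement based on Heisenberg-Weyl correlation tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a criterion for genuine entanglement of any number $n$ of qudits of prime dimension $d$ in terms of Heisenberg-Weyl (HW) correlation tensors. For every stabilizer state of three or four qudits mixed with white noise, the criterion is necessary and sufficient. For every connected two-colorable graph state of bounded degree, it determines the critical visibility up to a factor independent of $n$ and $d$. In particular, the critical visibility of cluster states is of exact order $d^{-\lceil n/2\rceil}$. Earlier witnesses for the qubit chain need a visibility of order at least $2^{-n/3}$.

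\medskip\noindent\textbf{Keywords} Heisenberg-Weyl representation $\cdot$ Genuine entanglement $\cdot$ Correlation tensor $\cdot$ Graph state
\end{abstract}

\section{Introduction}

Multipartite entangled states are resources for tasks such as measurement-based computation \cite{RB}, and much work has gone into certifying their genuine multipartite entanglement (GME) under noise \cite{GT}. Norms of correlation tensors were used for this purpose in \cite{VH}, and realignment in \cite{LWSCF,XCF}. Inequalities between matrix elements that are exact for noisy GHZ states were found in \cite{GS,HMGH}. Stabilizer witnesses were given for qubits in \cite{TG} and for qudits in \cite{SMA}. Convex programs can treat small systems numerically \cite{JMG1,JMG2,CT}, and four-qubit graph-diagonal states were characterized in \cite{GJMW}. For long linear cluster states, the strongest GME witnesses known to us are those of Jungnitsch, Moroder and G\"uhne \cite{JMG1,JMG2} and of Xu et al.\ \cite{Xu}. They need a visibility of order at least $2^{-n/3}$ on $n$ qubits.

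The Heisenberg-Weyl (HW) operators give a Bloch-type expansion of density matrices \cite{AEHK}. Zhao, Yang, Jing, Wang and Fei \cite{ZYJWF} arranged HW correlation tensors into matrices, and proposed GME criteria for three and four parties by averaging trace norms over bipartitions. Trace norms make no use of the group structure of the HW operators. We show that this structure yields both stronger criteria and biseparable decompositions that match them.

The paper proceeds as follows. In Section 2, we derive a GME criterion for any number of parties and compare it with \cite{ZYJWF}. In Section 3, we find the exact white-noise threshold of every four-qudit stabilizer state of prime dimension. In Section 4, we prove the main result: for two-colorable graph states of bounded degree, the GME threshold is within a constant factor of the threshold for separability under a single, best chosen bipartition. For the cluster chain this replaces the exponent $n/3$ by the optimal exponent $n/2$. Section 5 concludes.

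\section{Detection of Genuine Entanglement by HW Correlation Tensors}

Let $d$ be a prime, $\F=\mathbb Z_d$ and $\omega=e^{2\pi i/d}$. Put $X|j\rangle=|j+1\rangle$ and $Z|j\rangle=\omega^j|j\rangle$. The HW operators on $n$ qudits are $X^aZ^b=\bigotimes_iX^{a_i}Z^{b_i}$ with $a,b\in\F^n$, and the numbers $\Tr(\rho X^aZ^b)$ are the entries of the correlation tensors of $\rho$. A \emph{cut} $A$ is a bipartition $A|\bar A$ of $\{1,\dots,n\}$ into nonempty sets. A positive operator is \emph{biseparable} if it is a sum of operators each separable under some cut. A state is genuinely entangled if it is not biseparable.

We write $e_i$ for the unit vectors of $\F^n$, $\langle u,v,\dots\rangle$ for a span, and $\perp$ for the complement under the dot product. A \emph{point} is a one-dimensional subspace.

Let $G$ be a connected weighted graph, given by a symmetric matrix $\Gamma\in\F^{n\times n}$ with zero diagonal. The graph state and its orthonormal basis are
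\[
|G\rangle=d^{-n/2}\sum_{x\in\F^n}\omega^{\sum_{i<j}\Gamma_{ij}x_ix_j}|x\rangle,\qquad |G_k\rangle=Z^k|G\rangle\quad(k\in\F^n).
\]
Every stabilizer state is locally unitarily equivalent to a graph state \cite{BB}. A disconnected graph gives a product state under some cut, so connected graphs cover all genuinely entangled stabilizer states.

The operators $K_i=X^{e_i}Z^{\Gamma e_i}$ commute. The product $K^s=\prod_iK_i^{s_i}$ is a phase times $X^sZ^{\Gamma s}$, and $K^s|G_k\rangle=\omega^{-k\cdot s}|G_k\rangle$. For an arbitrary state $\rho$ we use the correlations $T(s)=\Tr(\rho K^s)$ through their Fourier transform
\begin{equation}\label{lam}
\lambda_k=d^{-n}\sum_{s\in\F^n}\omega^{k\cdot s}\,T(s)=\langle G_k|\rho|G_k\rangle\ge0 .
\end{equation}

Let $E_A$ be the projection onto the coordinates in $A$, and let $\Gamma[A,B]$ be the submatrix with rows in $A$ and columns in $B$. Set
\begin{equation}
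\Omega_A=E_A\Gamma-\Gamma E_A,\qquad V_A=\Omega_A\F^n,\qquad r(A)=\rank\Gamma[A,\bar A]\ge1 .
\end{equation}
The matrix $\Omega_A$ is alternating of rank $2r(A)$, and $V_A^\perp=\ker\Omega_A$. With the notation $u\wedge v=uv^t-vu^t$,
\begin{equation}\label{add}
\Omega_A=\sum_{i\in A}\Omega_i,\qquad \Omega_i=e_i\wedge\Gamma e_i,\qquad \sum_{i=1}^n\Omega_i=0 .
\end{equation}
Under the cut $A$, the coefficient matrix of $|G\rangle$ is proportional to $(\omega^{x^t\Gamma[A,\bar A]y})_{x,y}$, up to phases on its rows and columns. Hence $|G\rangle$ has $d^{r(A)}$ equal nonzero Schmidt coefficients.

Let $W_s=X^{E_As}Z^{E_A\Gamma s}$ be the part of $K^s$ acting on $A$. From $ZX=\omega XZ$ and $X^y|G\rangle\propto Z^{-\Gamma y}|G\rangle$ we get
\begin{equation}\label{W}
W_sW_{s'}\propto W_{s+s'},\qquad [W_s,W_{s'}]=0\iff s^t\Omega_As'=0,\qquad W_s|G\rangle\propto|G_{\Omega_As}\rangle ,
\end{equation}
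where $\propto$ means equality up to a phase.

\begin{lemma}\label{L1}
If $\rho$ is separable under the cut $A$ and $U$ is a subspace of $V_A$, then
\[
d^{\,\dim U-r(A)}\,\lambda_0\le\sum_{k\in U}\lambda_k .
\]
\end{lemma}

\begin{proof}
By linearity we may take $\rho$ to be the pure state $|\xi\rangle_A|\eta\rangle_{\bar A}$. Put $|\varphi\rangle=(I\otimes\langle\eta|)|G\rangle$. Let $\sigma$ be the average of $W_s|\varphi\rangle\langle\varphi|W_s^\dagger$ over the subspace $S=\{s:\Omega_As\in U\}$. By \eqref{W},
\[
\lambda_0=|\langle\xi|\varphi\rangle|^2,\qquad \langle\xi|\sigma|\xi\rangle=d^{-\dim U}\sum_{k\in U}\lambda_k .
\]
Since $K^s$ fixes $|G\rangle$, each $W_s$ preserves the support of the reduced state of $|G\rangle$ on $A$. This support contains $|\varphi\rangle$, so $\rank\sigma\le d^{r(A)}$.

For $s\in S$, the operator $W_s$ commutes with $\sigma$ and hence with the pseudoinverse $\sigma^+$. Therefore $\langle\varphi|\sigma^+|\varphi\rangle=\Tr(\sigma^+\sigma)=\rank\sigma$. As $|\varphi\rangle$ lies in the range of $\sigma$, the Cauchy-Schwarz inequality gives
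\[
|\langle\xi|\varphi\rangle|^2\le\langle\xi|\sigma|\xi\rangle\langle\varphi|\sigma^+|\varphi\rangle\le d^{r(A)}\langle\xi|\sigma|\xi\rangle .\qedhere
\]
\end{proof}

For $B\subseteq\F^n$ let $\Pi(B)=\sum_{k\in B}|G_k\rangle\langle G_k|$. We call a subspace $L$ \emph{separating} for the cut $A$ if $h^t\Omega_Ah'=0$ for all $h,h'\in L^\perp$.

\begin{lemma}\label{L2}
If $L$ is separating for $A$, then $\Pi(k+L)$ is separable under $A$ for every $k$. If $r(A)=1$, every point of $V_A$ is separating for $A$.
\end{lemma}

\begin{proof}
For $h\in L^\perp$ the operators $W_h$ commute by \eqref{W}. Since the $K^h$ commute, so do their parts on $\bar A$. Thus these $K^h$ are all diagonal in one basis of vectors that are products under $A$. The operator $\Pi(k+L)$ projects onto one of their joint eigenspaces, so it is a sum of product projectors.

If $r(A)=1$ and $L$ is a point of $V_A$, then $\ker\Omega_A$ has codimension one in $L^\perp$. The alternating form $\Omega_A$ therefore vanishes on $L^\perp$.
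\end{proof}

For a subspace $U\subseteq V_A$ with $\dim U>r(A)$, define a function on $\F^n\setminus\{0\}$ by
\[
w_{A,U}(k)=\frac{1}{d^{\,\dim U-r(A)}-1}\quad(k\in U),\qquad w_{A,U}(k)=0\quad(k\notin U).
\]
A function $w$ on $\F^n\setminus\{0\}$ is \emph{admissible} if, for every cut $A$, it is pointwise at least some convex combination of the functions $w_{A,U}$.

\begin{theorem}\label{T1}
Let $w$ be admissible. An $n$-qudit state $\rho$ is genuinely entangled if
\begin{equation}\label{crit}
\lambda_0>\sum_{k\ne0}w(k)\lambda_k .
\end{equation}
\end{theorem}

\begin{proof}
If $\rho$ is separable under $A$, Lemma \ref{L1} gives $\lambda_0\le\sum_{k\neq0}w_{A,U}(k)\lambda_k$ for each $U$. Taking the convex combination and using $\lambda_k\ge0$, we obtain $\lambda_0\le\sum_{k\ne0}w(k)\lambda_k$. This inequality is linear in $\rho$ and is the same for all cuts. Hence it holds for every biseparable state.
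\end{proof}

Local linear maps $\mathbb C^{d_i}\to\mathbb C^d$ preserve biseparability, so \eqref{crit} can also be applied after such maps to states of arbitrary local dimensions $d_i$.

We test the criterion on the states
\[
\rho_G(p)=p|G\rangle\langle G|+(1-p)I/d^n .
\]
Let $\theta(G)$ be the largest $\theta$ for which $I+\theta|G\rangle\langle G|$ is biseparable. Then $\rho_G(p)$ is genuinely entangled exactly when $p$ exceeds the \emph{critical visibility}
\[
p_c(G)=\frac{\theta(G)}{\theta(G)+d^n}.
\]

\begin{corollary}\label{C1}
For admissible $w$, the criterion \eqref{crit} detects $I+\theta|G\rangle\langle G|$ whenever $\theta>\sum_{k\ne0}w(k)-1$. In particular, let $B$ be a union of $N$ points which contains, for every cut $A$, a subspace of $V_A$ of dimension $r(A)+1$. Then $\theta(G)\le N-1$.
\end{corollary}

\begin{proof}
Up to normalization, $\lambda_0=1+\theta$ and $\lambda_k=1$ for $k\ne0$. For the second claim, take $w=1/(d-1)$ on $B\setminus\{0\}$ and $w=0$ elsewhere.
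\end{proof}

\begin{example}\label{E1}
Suppose that $\F^n$ has a basis $z,x_1,\dots,x_{n-1}$ with $\Omega_i=z\wedge x_i$ for $i<n$. This holds for the star graph, whose state is locally equivalent to the GHZ state. It also holds for every connected graph on three vertices, because there $V_1+V_2=\F^3$ by \eqref{add}.

The spaces $V_A=\langle z,\sum_{i\in A}x_i\rangle$ with $n\notin A$ are distinct. Their union $B$ has $N=1+d(2^{n-1}-1)$ points, and its complement is a union of cosets of $\langle z\rangle$. By Lemma \ref{L2},
\[
I+(N-1)|G\rangle\langle G|=\sum_{\text{points }L\subseteq B}\Pi(L)+\Pi(\F^n\setminus B)
\]
is biseparable. With Corollary \ref{C1} this gives $\theta(G)=d(2^{n-1}-1)$, which recovers the known GHZ thresholds \cite{GS,HMGH}. For three and four qubits, \eqref{crit} detects the full ranges $p>3/7$ and $p>7/15$. The ranges reported for these states in \cite{ZYJWF} are $p>0.5059$ and $p>0.6361$.
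\end{example}

\begin{remark}
The GME criteria of \cite{ZYJWF} do not hold as stated. Their proof bounds the trace norm for a cut only on those components of a mixture that are separable under that same cut.

For qubits, the matrix $S(\rho_{f|gh})$ of \cite{ZYJWF} consists of the expectations of a row operator $I,X_f,Y_f,Z_f$ times a column operator $2I,\sigma_g,\sigma_g\sigma'_h$, with $\sigma,\sigma'\in\{X,Y,Z\}$. Theorem 3 and Corollary 1 there declare GME when the mean of the three trace norms exceeds $4$. Let $\Phi$ be the projector onto $(|00\rangle+|11\rangle)/\sqrt2$, and take the permutation invariant biseparable state $\frac13\sum_f|0\rangle\langle0|_f\otimes\Phi_{gh}$. Each of the rows $X_f,Y_f$ has three nonzero entries $\pm\frac13$, in columns where all other rows vanish. The entries at $(I,2I)$ and $(Z_f,Z_gZ_h)$ are $2$ and $1$. So every trace norm is at least $3+2/\sqrt3>4$.

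Similarly, $\Phi_{12}\otimes\Phi_{34}$ has trace norms at least $2+3\sqrt3$ for the cuts $f|ghe$ and at least $2\sqrt7$ for the cuts $fg|he$. Their mean, with the weights $\frac14$ and $\frac34$ of \cite{ZYJWF}, exceeds the bound $4\sqrt2$ of Theorem 7 there.
\end{remark}

\section{Exact Detection of Genuine Four-partite Entanglement}

We now take $n=4$. Each cut $i|jkl$ has $r=1$, and each of the cuts $12|34$, $13|24$, $14|23$ has $r=1$ or $r=2$.

\begin{theorem}\label{T2}
Let $G$ be a connected graph on four vertices, and let $\nu$ be the number of cuts with $r=2$. Then $\nu\in\{0,2,3\}$, and $\rho_G(p)$ is genuinely entangled if and only if $p>p_c(G)$, where
\begin{equation}
p_c(G)=\frac{7}{d^3+7}\ \ (\nu=0),\qquad \frac{d+3}{d^3+d+3}\ \ (\nu=2),\qquad \frac{d+4}{d^3+d+4}\ \ (\nu=3).
\end{equation}
In each case Theorem \ref{T1} detects the whole range $p>p_c(G)$.
\end{theorem}

\begin{proof}
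We have $r(\{i,j\})=2$ exactly when $V_i\cap V_j=0$, or equivalently when the Pfaffian of $\Omega_i+\Omega_j$ is nonzero. The Pfaffian is a quadratic form vanishing at each $\Omega_i$. So \eqref{add} gives $\sum_{j=2}^4\operatorname{Pf}(\Omega_1+\Omega_j)=0$, which excludes $\nu=1$.

We must show that $\theta(G)$ equals $7d$, $d^2+3d$ and $d^2+4d$ in the three cases. The \emph{weight} of an operator at $k$ will mean its coefficient of $|G_k\rangle\langle G_k|$.

\medskip\noindent\emph{Case $\nu=0$.} The spaces $V_1,V_2,V_3$ meet pairwise. Their sum contains $V_4$, hence all $e_i$, so it is $\F^4$. It follows that $V_1+V_2$ has dimension three and meets $V_3$ in a single point $\langle z\rangle$, which must lie in both $V_1$ and $V_2$. Thus $\Omega_i=z\wedge x_i$ for $i\le3$, with $z,x_1,x_2,x_3$ a basis. Example \ref{E1} gives $\theta(G)=7d$.

\medskip\noindent\emph{Case $\nu=2$.} Label the parties so that $r(\{1,2\})=1$. The two-dimensional space $V_{12}=V_{34}$ lies in $V_1+V_2$ and in $V_3+V_4$, which have dimension at most three. So it contains nonzero vectors $a\in V_1$ and $b\in V_3$. These are independent because $V_1\cap V_3=0$. After rescaling, $\Omega_{12}=a\wedge b$. Then there is a basis $x,y,a,b$ with
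\[
\Omega_1=a\wedge x,\qquad\Omega_2=a\wedge(b-x),\qquad\Omega_3=b\wedge y,\qquad\Omega_4=b\wedge(a-y).
\]
The set $B=\langle x,a,b\rangle\cup V_3\cup V_4$ contains $V_1,\dots,V_4$, $V_{12}$ and a three-dimensional subspace of $V_{13}=V_{14}=\F^4$. It has $(d^2+d+1)+2d$ points, so $\theta(G)\le d^2+3d$.

For the converse, take $\alpha,\delta\in\F$ and $\beta\in\F\setminus\{0,-1\}$, and put
\[
L_{\alpha\beta\delta}=\langle u,v\rangle,\qquad u=x+\alpha a+\beta b,\quad v=y+\beta a+\delta b .
\]
Since $\Omega_{13}=a\wedge u+b\wedge v$, this subspace is separating for $13|24$. Let $\mathcal P$ be the set of the $5d+1$ points of $V_1\cup\dots\cup V_4\cup V_{12}$. Let $C$ be the set of vectors whose coordinates $k_x,k_y$ in the basis $x,y,a,b$ are both nonzero. It is a union of cosets of $\langle a\rangle$. We claim that
\begin{equation}\label{dec}
I+(d^2+3d)|G\rangle\langle G|=\sum_{L\in\mathcal P}\Pi(L)+\frac1d\sum_{\alpha,\beta,\delta}\Pi(L_{\alpha\beta\delta})+\frac2d\,\Pi(C).
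\end{equation}
The weights of the right side are as follows.
\begin{itemize}
\item At $0$ the weight is $5d+1+d(d-2)=d^2+3d+1$.
\item A nonzero vector of $\langle a,b\rangle$ occurs once, in the first sum.
\item A nonzero multiple of $x+\alpha a+\beta b$ occurs only in the first sum if $\beta\in\{0,-1\}$. Otherwise it occurs only in the second sum, $d$ times. The same holds for $y+\beta a+\delta b$.
\item A vector of $C$ lies in exactly one $L_{\alpha\beta\delta}$ for each $\beta$, so its weight is $(d-2)/d+2/d=1$.
\end{itemize}
This proves \eqref{dec}, whose right side is biseparable by Lemma \ref{L2}.

\medskip\noindent\emph{Case $\nu=3$.} The spaces $V_i$ are pairwise complementary. A three-dimensional subspace containing $V_1$ meets each of $V_2,V_3,V_4$ in one point. Its union with these three spaces has $(d^2+d+1)+3d$ points, so $\theta(G)\le d^2+4d$.

For the converse, choose bases $u_1,u_2$ of $V_1$ and $v_1,v_2$ of $V_2$ with $u_j+v_j\in V_3$. Identify the vector $\sum_j(k_{1j}u_j+k_{2j}v_j)$ with the $2\times2$ matrix $k=(k_1|k_2)$ with columns $k_1,k_2$. For a point $c$ of $\F^2$, identified with a spanning vector, let $R_c=\langle(c|0),(0|c)\rangle$. Every matrix of rank one lies in exactly one of the $d+1$ spaces $R_c$.

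For $i\le3$ we have $V_i=R_{c_i}$ for some $c_i$. In the basis $u_1,v_1,u_2,v_2$ this means
\[
\Omega_i=\begin{pmatrix}0&M_i\\-M_i&0\end{pmatrix},\qquad M_i=m_ic_ic_i^t,\quad m_i\neq0 .
\]
The same holds for $i=4$, since $M_4=-M_1-M_2-M_3$ is symmetric of rank one. The four points $c_i$ are distinct, so $d\ge3$. Put $M=M_1+M_2=\operatorname{diag}(m_1,m_2)$.

If $k,l$ are independent and $k^t\Omega_{12}^{-1}l=0$, then $L=\langle k,l\rangle$ satisfies $L^\perp=\Omega_{12}^{-1}L$, and so $L$ is separating for $12|34$. In terms of columns the condition reads
\begin{equation}\label{iso}
k_1^tM^{-1}l_2-k_2^tM^{-1}l_1=0 .
\end{equation}
Replacing $k,l$ by $kg,lg$ with $g\in GL_2(\F)$ multiplies the left side by $\det g$. Hence the average $\overline\Pi(L)$ of $\Pi(Lg)$ over all $g$ is separable. Its weight is constant on each $R_c\setminus\{0\}$ and on the set of invertible matrices, since these are orbits.

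Define an involution $c\mapsto c^*$ on the points of $\F^2$ by $c^tM^{-1}c^*=0$. Since $M=M_1+M_2=-M_3-M_4$, it exchanges $c_1$ with $c_2$ and $c_3$ with $c_4$. It therefore permutes the other $d-3$ points. The subspace $L_c=\langle(c|0),(0|c^*)\rangle$ satisfies \eqref{iso}. We add three kinds of separable operators.
\begin{itemize}
\item For each fixed point $c=c^*$, take $\Pi(L_c)=\Pi(R_c)$.
\item For each pair $c\ne c^*$ among the other $d-3$ points, take $(d+1)\overline\Pi(L_c)$. The space $L_c$ has $d-1$ nonzero vectors in each of $R_c$ and $R_{c^*}$, and $(d-1)^2$ invertible ones. So this operator has weight $1$ on the nonzero vectors of $R_c\cup R_{c^*}$ and weight $1/d$ on the invertible matrices. All pairs together put weight at most $(d-3)/(2d)<1$ on the latter.
\item Choose $\alpha,\beta$ so that $\alpha^2+m_1m_2\beta^2$ is a nonsquare. This is possible because a nondegenerate binary quadratic form over $\F$ takes every nonzero value. Then
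\[
L'=\left\langle\begin{pmatrix}1&0\\0&1\end{pmatrix},\begin{pmatrix}\alpha&m_1\beta\\m_2\beta&-\alpha\end{pmatrix}\right\rangle
\]
satisfies \eqref{iso}, and all its nonzero elements are invertible. Take the multiple of $\overline\Pi(L')$ that raises the weight on the invertible matrices to $1$.
\end{itemize}
The sum has weight $1$ on the $(d^2-1)(d^2-3)$ vectors outside $V_1\cup\dots\cup V_4$, and weight $0$ on all other nonzero vectors. It is a positive combination of operators $\Pi(L)$ with $|L|=d^2$, so its weight at $0$ is $d^2-3$. Adding $\Pi(L)$ for the $4(d+1)$ points $L$ of the spaces $V_i$ gives a biseparable decomposition of $I+(d^2+4d)|G\rangle\langle G|$.
\end{proof}

\begin{example}
The GHZ state has $\nu=0$ and the linear cluster state has $\nu=2$. The case $\nu=3$ consists of the absolutely maximally entangled (AME) stabilizer states. The GHZ value and the qubit cluster value $5/13$ were known \cite{GS,HMGH,GJMW}. To our knowledge, the exact thresholds for cluster and AME states in every odd prime dimension are new. They are of order $d^{-2}$, while the qudit projector witness of \cite{SMA} needs $p>(d^3-1)/(d^4-1)$. See Table \ref{tab1}.
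\end{example}

\begin{table}[ht]
\centering
\caption{Visibility thresholds for genuine four-partite entanglement}\label{tab1}
\begin{tabular}{ccccc}
\toprule
$d$&projector witness&$p_c$, GHZ&$p_c$, cluster&$p_c$, AME\\
\midrule
2&$7/15$&$7/15$&$5/13$&--\\
3&$13/40$&$7/34$&$2/11$&$7/34$\\
5&$31/156$&$7/132$&$8/133$&$9/134$\\
\bottomrule
\end{tabular}
\end{table}

\section{Detection of Genuine $n$-partite Entanglement}

Now let $n\geq2$ be arbitrary. Let $\Delta$ be the maximum degree of $G$, and put $R=\max_Ar(A)$.

\begin{lemma}\label{L3}
The operator $I+\theta|G\rangle\langle G|$ with $\theta\geq0$ is separable under the cut $A$ if and only if $\theta\le d^{r(A)}$. In particular, $\theta(G)\ge d^R$.
\end{lemma}

\begin{proof}
On the tensor product of the supports of the two reduced states of $|G\rangle$, the operator is an unnormalized isotropic state of local dimension $d^{r(A)}$. Such a state is separable exactly when its fidelity is at most $d^{-r(A)}$ \cite{HH}, that is, when $\theta\le d^{r(A)}$. This part is obtained by a local projection, and the rest of the operator is a sum of product projectors.
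\end{proof}

For an upper bound we need an admissible function with a small sum. We will find one subspace $U_0$ that meets every $V_A$ in dimension at least $r(A)$. At most one more vector is then needed for each cut, and a column of $\Omega_A$ supplies it. Averaging over the available columns saves a further factor of order $n$.

\begin{theorem}\label{T3}
Let $G$ be connected, let $P$ be any set of vertices, and put $m=n-\dim\ker\Gamma[P,P]$. Then there is an explicit admissible function $w$ with
\begin{equation}\label{up}
\theta(G)<\sum_{k\neq0}w(k)\le\Big[1+2\gamma\,(2^\Delta-1)\,\frac{m+8}{m+2}\Big]d^m,
\end{equation}
where $\gamma=2\Delta$. If $G$ is two-colorable and $P$ is a color class, one may take $\gamma=1$.
\end{theorem}

\begin{proof}
\emph{Definition of $w$.} Let $H$ be the space of vectors $h$ supported in $P$ with $(\Gamma h)_i=0$ for all $i\in P$. Then $U_0=H^\perp$ has dimension $m$. Choose a set $J$ of $m$ coordinates such that the restriction $k\mapsto k_J$ is a bijection from $U_0$ to $\F^J$. No nonzero vector of $H=U_0^\perp$ is supported in $J$, so
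\begin{equation}\label{split}
\F^n=H\oplus\langle e_j:j\in J\rangle .
\end{equation}
For $j\in J$, let $C_j$ be the set of nonzero vectors obtained from $\Gamma e_j$ by setting a possibly empty set of entries to zero. Then $|C_j|\le2^\Delta-1$. For every cut $A$, the column $\Omega_Ae_j$ is zero or, up to sign, an element of $C_j$.

For $k\notin U_0$, let $\mu(k)$ be the number of pairs $(j,c)$ with $j\in J$, $c\in C_j$ and $k\in U_0+\langle c\rangle$. Writing $|\cdot|$ for the number of nonzero entries of a vector, define
\begin{equation}\label{wdef}
w(k)=\frac1{d-1}\quad(k\in U_0\setminus\{0\}),\qquad w(k)=\frac{\gamma\,\mu(k)}{(d-1)\max\{1,|k_J|\}}\quad(k\notin U_0).
\end{equation}

\medskip\noindent\emph{Admissibility.} Fix a cut $A$, and put $r=r(A)$ and $U_*=U_0\cap V_A$. For $h,h'\in H$,
\[
h^t\Omega_Ah'=\sum_{i\in A}\big[h_i(\Gamma h')_i-(\Gamma h)_ih'_i\big]=0,
\]
because every product in the sum vanishes. Thus $\Omega_AH\subseteq U_*$. Also $U_*^\perp=H+\ker\Omega_A$ has dimension $n-2r+\dim\Omega_AH$. Therefore
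\[
\dim U_*=2r-\dim\Omega_AH\ge2r-\dim U_*,
\]
and so $\dim U_*\ge r$. If $\dim U_*>r$, then $w\ge w_{A,U_*}$, as required.

Suppose that $\dim U_*=r$, and let $J_A=\{j\in J:\Omega_Ae_j\notin U_0\}$. By \eqref{split}, $V_A$ is spanned by $U_*$ and the columns $\Omega_Ae_j$ with $j\in J_A$. Hence $|J_A|\ge r\ge1$. We claim that
\begin{equation}\label{key}
\max\{1,|k_J|\}\le\gamma|J_A|\qquad\text{for all }k\in V_A .
\end{equation}
In general, $V_A$ is spanned by $2r$ columns of $\Omega_A$, each with at most $\Delta$ nonzero entries. So $|k|\le2r\Delta\le2\Delta|J_A|$. If $P$ is a color class, then $J$ is the other class, and $U_0$ consists of the vectors supported in $J$. For $j\in J$ the column $\Omega_Ae_j$ is supported in $P$, so it vanishes unless $j\in J_A$. Every $k=\Omega_As$ then has $k_j=-s\cdot\Omega_Ae_j=0$ for $j\in J\setminus J_A$. This proves \eqref{key} in both cases.

For $j\in J_A$, the subspace $U^{(j)}=U_*+\langle\Omega_Ae_j\rangle$ of $V_A$ has dimension $r+1$. Let $\bar w$ be the average of $w_{A,U^{(j)}}$ over $j\in J_A$. It vanishes outside $V_A$ and is at most $1/(d-1)$ everywhere. For $k\in V_A\setminus U_0$, \eqref{key} gives
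\[
\bar w(k)\le\frac{\mu(k)}{(d-1)|J_A|}\le w(k).
\]
Hence $w\ge\bar w$, and $w$ is admissible.

\medskip\noindent\emph{The sum of $w$.} There are at most $m(2^\Delta-1)$ pairs $(j,c)$. For each pair, $(U_0+\langle c\rangle)\setminus U_0$ is empty or consists of $d-1$ cosets of $U_0$. On each coset, $k_J$ runs once through $\F^J$. Thus
\[
\sum_{k\ne0}w(k)\le d^m+\gamma\,m(2^\Delta-1)\,d^m\;\mathbb E\,\frac1{\max\{1,\zeta\}},
\]
where $\zeta$ is binomial with $m$ trials and success probability $q=1-1/d\ge\frac12$. For every integer $\zeta\ge0$,
\[
\frac1{\max\{1,\zeta\}}\le\frac1{\zeta+1}+\frac3{(\zeta+1)(\zeta+2)} .
\]
Applying $\binom m\zeta/(\zeta+1)=\binom{m+1}{\zeta+1}/(m+1)$ once to the first term and twice to the second, we get
\[
\mathbb E\,\frac1{\max\{1,\zeta\}}\le\frac1{(m+1)q}+\frac3{(m+1)(m+2)q^2}\le\frac{2(m+8)}{(m+1)(m+2)} .
\]
Together with Corollary \ref{C1}, this proves \eqref{up}.
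\end{proof}

Since $m\ge1$, the right side of \eqref{up} is at most $12\Delta2^\Delta d^m$. Taking for $P$ a largest independent set gives the following.

\begin{corollary}
Every connected graph with independence number $\alpha(G)$ satisfies $p_c(G)\le12\Delta2^\Delta d^{-\alpha(G)}$.
\end{corollary}

For two-colorable graphs, a better choice of $P$ matches Lemma \ref{L3}.

\begin{theorem}\label{T4}
For every prime $d$ and every connected two-colorable graph $G$ of maximum degree $\Delta$,
\begin{equation}\label{main}
d^R\le\theta(G)\le12\Delta2^\Delta\,d^R,\qquad\text{and hence}\qquad\frac1{1+d^{\,n-R}}\le p_c(G)\le\frac{12\Delta2^\Delta}{d^{\,n-R}} .
\end{equation}
The upper bounds are certified by the criterion \eqref{crit}.
\end{theorem}

\begin{proof}
By Lemma \ref{L3} and Theorem \ref{T3}, it suffices to find $P$ with $m\le R$. Let $Q_1,Q_2$ be the color classes. The columns of the matrix $\big(\,I_{Q_1}\mid\Gamma[Q_1,Q_2]\,\big)$ are indexed by the vertices. Those in a set $Y$ have rank
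\[
\rk Y=|Q_1\cap Y|+\rank\Gamma[Q_1\setminus Y,\,Q_2\cap Y].
\]
It follows that $\rk A+\rk\bar A=|Q_1|+r(A)$ for every set $A$, where $r(A)=0$ if $A$ or $\bar A$ is empty. So a union of two linearly independent sets of columns has at most $|Q_1|+R$ elements.

By the matroid union theorem \cite[Section 11.3]{Ox}, the largest size of such a union equals $\min_Y(n-|Y|+2\rk Y)$. Hence there is a set $Y$ with
\[
n-|Y|+2\rk Y\le|Q_1|+R .
\]
Take $P=(Q_1\setminus Y)\cup(Q_2\cap Y)$. Then $|P|=|Q_1|+|Y|-2|Q_1\cap Y|$ and $\rank\Gamma[P,P]=2(\rk Y-|Q_1\cap Y|)$. Therefore
\[
m=n-|P|+\rank\Gamma[P,P]=n-|Y|+2\rk Y-|Q_1|\le R.\qedhere
\]
\end{proof}

The exponential dependence on $\Delta$ in \eqref{main} is necessary. By Example \ref{E1}, the star has $R=1$ and $\theta(G)=(2^\Delta-1)d^R$.

\begin{example}
Let $G$ be a $D$-dimensional rectangular grid with $n$ vertices and open boundary, so that $|G\rangle$ is a cluster state. We first check that $R=\lfloor n/2\rfloor$. Clearly $R\le\lfloor n/2\rfloor$. Divide the grid into $\ell$ layers along one axis, and put the first $2\lfloor\ell/2\rfloor$ layers alternately in $A$ and $\bar A$. If $\ell$ is odd, divide the last layer by induction on $D$. In the graph of edges crossing the cut, deleting a leaf and its neighbor lowers $\rank\Omega_A$ by exactly two. The paired layers can be deleted in this way one pair after another, which gives $r(A)=\lfloor n/2\rfloor$.

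The larger color class has $\lceil n/2\rceil$ vertices. Lemma \ref{L3} and Theorem \ref{T3}, with $\gamma=1$ and $\Delta\le2D$, give
\[
\frac1{1+d^{\lceil n/2\rceil}}\le p_c(G)\le\Big[2\cdot4^{D}-1+\frac{12(4^D-1)}{\lfloor n/2\rfloor+2}\Big]d^{-\lceil n/2\rceil}.
\]
The factor in brackets tends to $7$ for the chain and to $31$ for the square lattice.

For the qubit chain put $\kappa=\lceil n/3\rceil$. The witness of \cite{JMG1} detects $\rho_G(p)$ for
\[
p>1-\big[1-2^{1-n}+(\kappa+1)2^{-\kappa}\big]^{-1}\sim(\kappa+1)2^{-\kappa}.
\]
The witness of \cite[Section 3.2]{Xu} has the form \eqref{crit} with all weights at least $1/(2^\kappa-1)$, so it needs $\theta>2^{n-\kappa}-1$. For large $n$, \eqref{wdef} improves on both by an exponential factor. No criterion can improve on \eqref{wdef} by more than a factor $7+o(1)$. Table \ref{tab2} evaluates these formulas.
\end{example}

\begin{table}[ht]
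\centering
\caption{Visibility needed to detect GME of the $n$-qubit linear cluster state}\label{tab2}
\begin{tabular}{ccccc}
\toprule
$n$&Ref.\ \cite{JMG1}&Ref.\ \cite{Xu}&Theorem \ref{T3}&any criterion\\
\midrule
30&$1.1\times10^{-2}$&$>9.7\times10^{-4}$&$<2.8\times10^{-4}$&$>3.0\times10^{-5}$\\
60&$2.0\times10^{-5}$&$>9.5\times10^{-7}$&$<7.6\times10^{-9}$&$>9.3\times10^{-10}$\\
\bottomrule
\end{tabular}
\end{table}

\begin{remark}
Witnesses diagonal in the graph basis were used in \cite{TG,JMG1,JMG2}, and biseparable decompositions in that basis in \cite{GS,GJMW}. Dominating one bipartite witness for each cut is the method of \cite{HS,Xu}, and the choice $U=V_A$ gives witnesses of the kind found in \cite{Xu}. The inequality behind Lemma \ref{L1} is a finite-dimensional case of the Pimsner-Popa inequality \cite{PP}. Cut ranks and independent sets are known to bound entanglement measures of pure graph states \cite{HEB,HM}, and cuts and independent sets also enter the communication-based entanglement tests of \cite{DG}. The link between cut rank and matroid connectivity appears in \cite{Oum}. The new steps here are the use of one subspace $U_0$ for all cuts, the averaged weights \eqref{wdef}, and the qudit decompositions of Section 3.
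\end{remark}

\section{Conclusion}

We have obtained a GME criterion for any number of qudits from the group structure of HW correlation tensors. In prime dimension, it gives the exact white-noise threshold of all stabilizer states of three or four qudits. For connected two-colorable graph states of bounded degree, it gives the threshold $d^{R-n}$ up to a constant factor. Such a state therefore becomes genuinely entangled within a constant factor of the visibility at which it becomes entangled under every cut. For graphs that are not two-colorable, the exponents in Lemma \ref{L3} and Theorem \ref{T3} may differ. We leave open the true exponent for those graphs, as well as the exact constant for cluster states.

\end{document}
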